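\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qpbar}{\overline{\QQ}_p}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\frakc}{{\mathfrak c}}
\newcommand{\frakp}{{\mathfrak p}}
\newcommand{\frakq}{{\mathfrak q}}
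\newcommand{\uk}{{\underline{k}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tdeg}{\widetilde{deg}}

\begin{document}
\title{Partial Classicality of Hilbert Modular Forms by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime unramified in a totally real field. We give a short proof of Hsu's theorem that an overconvergent Hilbert eigenform is classical in those directions where its weight is large relative to its slope. The extension of the form is the fixed point of a contraction, and a pigeonhole argument shows that it is analytic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Coleman \cite{Col96}, overconvergent $U_p$-eigenforms of weight $k$ and slope below $k-1$ are classical. Buzzard \cite{Buz03} and Kassaei \cite{Kas06} reproved this by using the equation $f=a_p^{-1}U_pf$ to enlarge the domain of $f$. Their method was carried over to Hilbert modular forms by Sasaki \cite{Sas10} for totally split $p$, by Kassaei \cite{Kas16} and Pilloni--Stroh \cite{PS17} for unramified $p$, and by Bijakowski \cite{Bij16} for all $p$. Tian--Xiao \cite{TX16} obtained a better slope bound for unramified $p$ by cohomological means.

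Let $F$ be a totally real field, $\Sigma$ its set of $p$-adic embeddings, and $\Sigma_\frakp$ the set of those inducing a prime $\frakp\mid p$ of residue degree $f_\frakp$. To each $I\subseteq\Sigma$, Breuil \cite{Bre10} attached a notion of \emph{$I$-classical} form (Definition~\ref{def:Icl}), which ranges from overconvergent ($I=\varnothing$) to classical ($I=\Sigma$). This paper gives a new proof of the following result.

\begin{introtheorem}[Hsu \cite{Hsu22}]\label{thm:intro}
Let $p$ be unramified in $F$, let $I\subseteq\Sigma$, and let $f$ be an overconvergent Hilbert modular form of weight $\uk\in\ZZ^\Sigma$. If for every $\frakp\mid p$ we have $U_\frakp f=a_\frakp f$ with
\[
\val_p(a_\frakp)<\inf_{\tau\in I\cap\Sigma_\frakp}\{k_\tau\}-f_\frakp,
\]
then $f$ is $I$-classical.
\end{introtheorem}

The idea is to give up analyticity at first, and to work with all bounded set-theoretic extensions of $f$ to the target region. One inequality between degrees shows that $T=a_\frakp^{-1}U_\frakp$ contracts the space of such extensions, once the supremum norm is weighted by an exponential of the degree. So $T$ has a unique fixed point $\phi$, which is the limit of $T^nh$ for \emph{every} extension $h$. Take for $h$ the form $f$ cut off at some degree and extended by zero. Then $T^nh$ is analytic at the points whose $U_\frakp^n$-translates stay away from the cut. A point has only $p^{nf_\frakp}$ translates, so among $p^{nf_\frakp}+1$ cuts there is always one that they avoid. Thus $\phi$ is locally as close as we wish to analytic sections, and this forces it to be analytic.

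The only earlier proof of Theorem~\ref{thm:intro} that we know for arbitrary $I$ is Hsu's. It is an induction over the vertices of the cube of directional degrees. Away from the vertices, the form is continued by a compactness argument. Near each vertex, one shows that a point has at most one ``special'' translate, splits $U_p$ accordingly over a tower of special loci, and glues two sequences of sections by means of three norm estimates. None of these steps is needed here. Apart from foundational material, we quote two results: Raynaud's equations for group schemes (Theorem~\ref{thm:Ray}), and Bartenwerfer's theorem on smooth affinoids (Theorem~\ref{thm:Bar}). The earlier proofs by analytic continuation rely on these too, the second through Kassaei's gluing lemma.

Several ideas are borrowed. The closest argument is that of Bijakowski \cite{Bij12} and Bijakowski--Pilloni--Stroh \cite{BPS16} for full classicality. They write Kassaei's series as $a_p^{-n}U_p^{n,\mathrm{good}}f$ and vary the threshold that defines ``good''; our $T^nh$ are sums of this kind. They pass the integer degrees one at a time, and stratify by the number of bad translates. The weighted norm and the pigeonhole argument replace these two steps. The computation of degrees in Raynaud coordinates follows \cite{PS17, Kas16}, and our target region is of the type used in the last step of \cite{Hsu22}. Lifting an eigenvector arbitrarily and then iterating $a_p^{-1}U_p$ is a familiar device for overconvergent modular symbols; see Greenberg \cite{Gre07}. For other approaches to small slope classicality, see Barrera Salazar--Williams \cite{BSW21} (parabolic overconvergent cohomology), Boxer--Pilloni \cite{BP21} (coherent cohomology with support) and Howe \cite{How21} (completed cohomology of modular curves).

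Section~\ref{sec:forms} recalls the definitions and computes the effect of $U_\frakp$ on degrees. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:intro}.

\subsection*{Notations}
Throughout, $g=[F:\QQ]$ and $p$ is unramified in $F$. We normalize $\val_p(p)=1$ and $|x|=p^{-\val_p(x)}$. The Frobenius $\sigma$ permutes each $\Sigma_\frakp$ cyclically, and $\#\Sigma_\frakp=f_\frakp$. The base field $L\subseteq\Qpbar$ is any finite extension of $\QQ_p$ containing all the $\tau(F)$.

Rigid spaces are separated and defined over $L$, and a \emph{point} is a $\Qpbar$-valued point. We write \emph{qc open} for quasi-compact admissible open. Recall that finite unions and intersections of qc opens are qc opens, and that a finite cover by qc opens is admissible. For morphisms between quasi-compact spaces, preimages of qc opens are qc opens, and so are their images if the morphism is flat \cite[Corollary 5.11]{BL93}.

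\section{Partially classical forms}\label{sec:forms}

\subsection{Hilbert modular varieties}\label{sec:var}
The setting is that of \cite[Section 2]{Hsu22}. Fix $N\geq4$ prime to $p$. For a fractional ideal $\frakc$, let $Y_\frakc$ be the moduli scheme over $\cO_L$ of pairs $(\underline A,H)$. Here $\underline A$ is a $g$-dimensional abelian scheme with an $\cO_F$-action, a $\frakc$-polarization and a $\Gamma_1(N)$-structure, and $H\subseteq A[p]$ is an isotropic finite flat $\cO_F$-stable subgroup of order $p^g$.

Let $Y$ be the disjoint union of the $Y_\frakc$ over representatives of the narrow class group. Rescaling polarizations by a totally positive $\xi$ identifies $Y_\frakc$ with $Y_{\xi\frakc}$. The narrowly principal ideals form a free abelian group, so we may choose their generators $\xi$ multiplicatively, which makes these identifications compatible. (Other choices are covered by Remark~\ref{rem:units}.)

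Let $\cY$ be the rigid generic fiber of the $p$-adic completion of $Y$. It is smooth and quasi-compact, and each of its points comes from a pair $(\underline A,H)$ over $\cO_K$, for some finite extension $K/L$.

\subsection{Directional degrees}
Let $y=(\underline A,H)$ be such a point, and $G\subseteq A[p]$ a finite flat $\cO_F$-stable subgroup. Since $p$ is unramified, invariant differentials split into $\tau$-components, and for each $\tau\in\Sigma$ there is an exact sequence
\begin{equation}\label{eq:omega}
0\to\omega_{A/G,\tau}\to\omega_{A,\tau}\to\omega_{G,\tau}\to0
\end{equation}
whose first two terms are free of rank one over $\cO_K$. Writing $\omega_{G,\tau}\cong\cO_K/d$, put $\deg_\tau G=\val_p(d)\in[0,1]$. We set $\deg_\tau y=\deg_\tau H$, and define the \emph{codegree} at $\frakp$ and the \emph{twisted degree} at $\tau\in\Sigma_\frakp$ by
\[
\nu_\frakp(y)=\sum_{\tau\in\Sigma_\frakp}(1-\deg_\tau y),
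\qquad
\tdeg_\tau y=\sum_{j=0}^{f_\frakp-1}p^{f_\frakp-1-j}\deg_{\sigma^j\tau}y.
\]
Locally on $\cY$, each $\deg_\tau$ is the valuation of an invertible function. Hence finitely many non-strict affine inequalities in the $\deg_\tau$ with rational coefficients define a qc open.

\begin{theorem}[Raynaud {\cite[Sections 1.2--1.5]{Ray74}}]\label{thm:Ray}
Let $G$ be a finite flat $\cO_F/\frakp$-vector space scheme of order $p^{f_\frakp}$ over $\cO_K$. For $\tau\in\Sigma_\frakp$, the summand of the augmentation ideal on which $(\cO_F/\frakp)^\times$ acts by the Teichm\"uller character of $\tau$ is free of rank one. If $X_\tau$ is a generator, then
\[
G=\Spec\cO_K[X_\tau:\tau\in\Sigma_\frakp]/(X_{\sigma^{-1}\tau}^p-d_\tau X_\tau)
\]
for some $d_\tau\in\cO_K$ dividing $p$.
\end{theorem}

In these coordinates $\omega_{G,\tau}=(\cO_K/d_\tau)\,dX_\tau$, so that $\deg_\tau G=\val_p(d_\tau)$.

\subsection{Hilbert modular forms}
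For $\uk\in\ZZ^\Sigma$, let $\omega^\uk=\bigotimes_\tau\omega_{A,\tau}^{k_\tau}$, where $A$ is the universal abelian scheme.

\begin{definition}\label{def:Icl}
An \emph{$I$-classical} form of weight $\uk$ is an element of $\varinjlim_\cV H^0(\cV,\omega^\uk)$, the limit being over the strict neighborhoods $\cV$ of $\{\deg_\tau=1\text{ for all }\tau\notin I\}$ in $\cY$. For $I=\varnothing$ we speak of \emph{overconvergent} forms. An overconvergent form is called $I$-classical if it is the restriction of an $I$-classical form.
\end{definition}

By the maximum principle, the qc opens $\{\deg_\tau\geq1-r\text{ for all }\tau\notin I\}$, with $r>0$ rational, are cofinal among these strict neighborhoods.

The fiber $\omega^\uk_y\otimes\CC_p$ at a point $y$ has a norm $|\cdot|$, whose unit ball is spanned by the lattice coming from $Y$. A \emph{pointwise section} on a qc open $\cX\subseteq\cY$ is an arbitrary family of vectors $h(y)\in\omega^\uk_y\otimes\CC_p$, indexed by the points of $\cX$. We call it \emph{analytic} if it is the family of values of an element of $H^0(\cX,\omega^\uk)$. That element is then unique, as $\cX$ is reduced. Analytic sections are bounded.

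\begin{theorem}[Bartenwerfer {\cite[Theorem 2]{Bar78}}]\label{thm:Bar}
Let $\cX$ be a smooth affinoid, and $\check\cO$ the sheaf of analytic functions of absolute value $<1$ everywhere. Then $p^bH^1(\cX,\check\cO)=0$ for some integer $b\geq0$.
\end{theorem}

The next lemma is a version of Kassaei's gluing lemma \cite[Lemma 2.3]{Kas06}, and the proof is essentially his.

\begin{lemma}\label{lem:glue}
Let $\phi$ be a pointwise section on a qc open $\cX\subseteq\cY$. Suppose that for every $\eta>0$ there are finitely many qc opens $\cX_j$ covering $\cX$, and analytic sections $s_j$ on $\cX_j$, with $|s_j-\phi|<\eta$ on $\cX_j$. Then $\phi$ is analytic.
\end{lemma}

\begin{proof}
The assertion is local, so we may assume that $\cX$ is affinoid and that $\omega^\uk$ is trivialized by a section of norm $1$ everywhere. Take $\eta=p^{-n}$. Then $p^{-n}(s_i-s_j)$ is a \v Cech cocycle for $\check\cO$. The first \v Cech cohomology of a cover injects into $H^1$, so Theorem~\ref{thm:Bar} gives $e_j\in\check\cO(\cX_j)$ with $s_i-s_j=p^{n-b}(e_i-e_j)$. The functions $s_j-p^{n-b}e_j$ glue to an analytic function on $\cX$ within $p^{b-n}$ of $\phi$. Now let $n\to\infty$, and use that a reduced affinoid algebra is complete for the supremum norm.
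\end{proof}

\subsection{$U_\frakp$-operators}
For $y=(\underline A,H)$, let $U_\frakp(y)$ be the family of points $y'=(\underline A/C,\bar H)$. Here $C$ runs over the $p^{f_\frakp}$ finite flat $\cO_F$-stable subgroups of $A[\frakp]$ of order $p^{f_\frakp}$ other than $H[\frakp]$, and $\bar H$ is the closure of the image of $H$ under $\pi\colon A\to A/C$. The pairs $(y,C)$ form a finite \'etale cover $p_1\colon\cY(\frakp)\to\cY$, and $(y,C)\mapsto y'$ is a morphism $p_2\colon\cY(\frakp)\to\cY$. Whenever $y'\in U_\frakp(y)$ is given, we write
\[
c_\tau=\deg_\tau C\qquad(\tau\in\Sigma_\frakp).
\]

For a pointwise section $h$ defined on $U_\frakp(y)$, put
\[
(U_\frakp h)(y)=p^{-f_\frakp}\sum_{y'\in U_\frakp(y)}\pi^*h(y').
\]
For $\frakp\neq\frakq$ the operators $U_\frakp$ and $U_\frakq$ commute, both products being the same sum over pairs of subgroups. By \eqref{eq:omega}, $\pi^*$ multiplies norms on the $\tau$-component by $p^{-c_\tau}$ if $\tau\in\Sigma_\frakp$, and preserves them otherwise. Therefore
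\begin{equation}\label{eq:basic}
|(U_\frakp h)(y)|\leq\max_{y'\in U_\frakp(y)}p^{\,f_\frakp-\sum_{\tau\in\Sigma_\frakp}k_\tau c_\tau}\,|h(y')|.
\end{equation}

\begin{lemma}\label{lem:domain}
Let $h$ be analytic on a qc open $\cD\subseteq\cY$, and let $n\geq1$. Then $\{y\in\cY:U_\frakp^n(y)\subseteq\cD\}$ is a qc open, and $U_\frakp^nh$ is analytic on it.
\end{lemma}

\begin{proof}
By induction it is enough to treat $n=1$. Choose a finite \'etale surjection $\cZ\to\cY$ over which $p_1$ splits completely. Composing the resulting sections with $p_2$ gives finitely many morphisms $t_i\colon\cZ\to\cY$. Our set is the image of $\bigcap_it_i^{-1}(\cD)$, hence a qc open. On it, $U_\frakp h$ is $p^{-f_\frakp}$ times the trace along $p_1$ of the analytic section $\pi^*p_2^*h$.
\end{proof}

The following proposition contains all that we need about the dynamics of $U_\frakp$. Part (1) is well known, and part (2) makes quantitative the fact that $U_\frakp$ strictly raises the degree unless the directional degrees at $\frakp$ are integers; compare \cite{PS17, Kas16}.

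\begin{proposition}\label{prop:dyn}
Let $y'\in U_\frakp(y)$.
\begin{enumerate}
\item We have $\deg_\tau y'=\deg_\tau y$ for $\tau\notin\Sigma_\frakp$, and $\tdeg_\tau y'\geq\tdeg_\tau y$ for $\tau\in\Sigma_\frakp$.
\item We have $\nu_\frakp(y')=\sum_{\tau\in\Sigma_\frakp}c_\tau$, and
\begin{equation}\label{eq:key}
\nu_\frakp(y)-\nu_\frakp(y')\geq\sum_{\tau\in\Sigma_\frakp}c_\tau\deg_\tau y\geq0.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The isogeny $\pi$ is an isomorphism on $\frakq$-torsion for $\frakq\neq\frakp$, which settles the case $\tau\notin\Sigma_\frakp$. From now on $\tau\in\Sigma_\frakp$. Put $G=H[\frakp]$ and $G'=\bar H[\frakp]=A[\frakp]/C$. Applying \eqref{eq:omega} to $A\to A/C\to A/A[\frakp]$ gives $c_\tau+\deg_\tau G'=\deg_\tau A[\frakp]=1$, whence the formula for $\nu_\frakp(y')$.

Choose coordinates $X_\tau,d_\tau$ for $G$ and $X'_\tau,d'_\tau$ for $G'$ as in Theorem~\ref{thm:Ray}. The map $\pi\colon G\to G'$ is $\cO_F$-linear and generically an isomorphism, so $\pi^*X'_\tau=u_\tau X_\tau$ with $0\neq u_\tau\in\cO_K$. Pulling back the equations of $G'$ yields $u_{\sigma^{-1}\tau}^pd_\tau=d'_\tau u_\tau$. With $w_\tau=\val_p(u_\tau)\geq0$, this reads
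\[
\deg_\tau y'-\deg_\tau y=p\,w_{\sigma^{-1}\tau}-w_\tau.
\]
Summing these relations with and without the twisting weights, we get
\[
\tdeg_\tau y'-\tdeg_\tau y=(p^{f_\frakp}-1)\,w_{\sigma^{-1}\tau},
\qquad
\nu_\frakp(y)-\nu_\frakp(y')=(p-1)\sum_{\tau\in\Sigma_\frakp}w_\tau.
\]
The first identity proves (1). By the second, \eqref{eq:key} will follow from $w_\tau\geq c_\tau\deg_\tau y$.

Write $\pi^*\omega_{A/C,\tau}=\gamma_\tau\,\omega_{A,\tau}$, with $\val_p(\gamma_\tau)=c_\tau$. The differential $dX'_\tau$ lifts to $\omega_{A/C,\tau}$, so its pullback $u_\tau\,dX_\tau$ lies in $\gamma_\tau\,\omega_{G,\tau}$. This means that $u_\tau$ belongs to the ideal $(\gamma_\tau,d_\tau)$. Hence $w_\tau\geq\min(c_\tau,\deg_\tau y)\geq c_\tau\deg_\tau y$, because both numbers lie in $[0,1]$.
\end{proof}

\section{Partial classicality}\label{sec:proof}

Fix $I\subseteq\Sigma$ and $\uk\in\ZZ^\Sigma$, and let $P$ be the set of primes $\frakp\mid p$ with $I\cap\Sigma_\frakp\neq\varnothing$. We prove Theorem~\ref{thm:intro} in the following form, which asks nothing at the primes outside $P$.

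\begin{theorem}\label{thm:main}
Let $f$ be an overconvergent form of weight $\uk$. If for every $\frakp\in P$ we have $U_\frakp f=a_\frakp f$ with
\begin{equation}\label{eq:slope}
\val_p(a_\frakp)<\min_{\tau\in I\cap\Sigma_\frakp}\{k_\tau\}-f_\frakp,
\end{equation}
then $f$ is $I$-classical.
\end{theorem}

We shall extend $f$ from regions of the first kind below to regions of the second. For $\frakp\mid p$ and rational $r>0$, put
\[
\cV_\frakp(r)=\{\nu_\frakp\leq r\},
\qquad
\cW_\frakp=\{\tdeg_\tau\geq p^{f_\frakp-1}-\tfrac12\ \text{ for all }\tau\in\Sigma_\frakp\setminus I\}.
\]
By Proposition~\ref{prop:dyn}, these qc opens of $\cY$ are stable under $U_\frakq$ for every $\frakq\mid p$. Let $\theta=1/(2p^{g-1})$. Since $0\leq\tdeg_\tau-p^{f_\frakp-1}\deg_\tau\leq p^{f_\frakp-1}-1$, we have
\begin{equation}\label{eq:W}
\{\deg_\tau\geq1-\theta\ \text{ for all }\tau\in\Sigma_\frakp\setminus I\}
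\ \subseteq\ \cW_\frakp\ \subseteq\
\{\deg_\tau\geq\theta\ \text{ for all }\tau\in\Sigma_\frakp\setminus I\}.
\end{equation}

In Sections~\ref{sec:est} and~\ref{sec:cont} we fix $\frakp\in P$ and a rational $\epsilon>0$. We write $\nu=\nu_\frakp$ and $\kappa=\min_{\tau\in I\cap\Sigma_\frakp}k_\tau$, and we assume $\kappa\geq0$. Section~\ref{sec:end} will show that this assumption is harmless.

\subsection{The norm estimate}\label{sec:est}
We bound the exponent in \eqref{eq:basic}, up to an error proportional to the drop in codegree.

\begin{lemma}\label{lem:est}
There is a constant $B\geq0$ such that, for all $y\in\cW_\frakp$ and all $y'\in U_\frakp(y)$ with $\nu(y')>\epsilon$,
\[
\sum_{\tau\in\Sigma_\frakp}k_\tau c_\tau\geq\kappa-B\bigl(\nu(y)-\nu(y')\bigr).
\]
\end{lemma}

\begin{proof}
Put $\Delta=\nu(y)-\nu(y')\geq0$. We apply \eqref{eq:key} twice. First, $\deg_\tau y\geq1-\nu(y)$ for every $\tau\in\Sigma_\frakp$, so $\Delta\geq(1-\nu(y))\,\nu(y')$. Thus $1-\nu(y)\leq\Delta/\epsilon$, and
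\[
\sum_{\tau\in\Sigma_\frakp}c_\tau=\nu(y)-\Delta\geq1-(1+1/\epsilon)\Delta.
\]
Second, $\deg_\tau y\geq\theta$ for $\tau\in\Sigma_\frakp\setminus I$ by \eqref{eq:W}, so $\sum_{\tau\in\Sigma_\frakp\setminus I}c_\tau\leq\Delta/\theta$. With $M=\max_\tau|k_\tau-\kappa|_\infty$, where $|\cdot|_\infty$ is the real absolute value, we conclude that
\[
\sum_{\tau\in\Sigma_\frakp}k_\tau c_\tau
\geq\kappa\sum_{\tau\in\Sigma_\frakp}c_\tau-M\sum_{\tau\in\Sigma_\frakp\setminus I}c_\tau
\geq\kappa-\bigl(\kappa+\kappa/\epsilon+M/\theta\bigr)\Delta.\qedhere
\]
\end{proof}

\subsection{Analytic continuation at one prime}\label{sec:cont}

\begin{proposition}\label{prop:ext}
Let $\cX\subseteq\cW_\frakp$ be a $U_\frakp$-stable qc open, and write $\cX(r)=\cX\cap\cV_\frakp(r)$. Let $f$ be an analytic section on $\cX(2\epsilon)$ with $U_\frakp f=af$, where $a\in L$ and $\val_p(a)<\kappa-f_\frakp$. Let $E$ be the set of bounded pointwise sections on $\cX$ that agree with $f$ on $\cX(\epsilon)$.
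\begin{enumerate}
\item There is exactly one $\phi\in E$ with $U_\frakp\phi=a\phi$.
\item This $\phi$ is analytic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $T=a^{-1}U_\frakp$ and $\rho=p^{\val_p(a)+f_\frakp-\kappa}<1$. With $B$ as in Lemma~\ref{lem:est}, define
\[
\|h\|=\sup_{y\in\cX}p^{-B\nu(y)}|h(y)|.
\]
As $0\leq\nu\leq f_\frakp$, this norm is equivalent to the supremum norm, so it makes $E$ a nonempty complete metric space. The operator $T$ preserves boundedness by \eqref{eq:basic}. It therefore maps $E$ to itself, because $\cX(\epsilon)$ is $U_\frakp$-stable and $Tf=f$.

Let $h$ be a difference of two elements of $E$. Then $h(y')=0$ unless $\nu(y')>\epsilon$. So \eqref{eq:basic} and Lemma~\ref{lem:est} give, for every $y\in\cX$,
\[
|(Th)(y)|\leq\rho\max_{y'\in U_\frakp(y)}p^{B(\nu(y)-\nu(y'))}|h(y')|\leq\rho\,p^{B\nu(y)}\|h\|.
\]
That is, $\|Th\|\leq\rho\|h\|$. Hence $T$ is a contraction of $E$ and has a unique fixed point $\phi$.

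(2) Let $n\geq1$ and $m=p^{nf_\frakp}$, and choose rational numbers $\epsilon=r_0<r_1<\dots<r_{m+1}=2\epsilon$. For $0\leq j\leq m$, let $h_j\in E$ be equal to $f$ on $\cX(r_j)$ and to $0$ elsewhere. It is analytic on
\[
\cD_j=\{y\in\cX:\nu(y)\leq r_j\}\sqcup\{y\in\cX:\nu(y)\geq r_{j+1}\},
\]
which is a disjoint union of two qc opens. By Lemma~\ref{lem:domain}, $T^nh_j$ is analytic on the qc open
\[
\cX_j=\{y\in\cX:U_\frakp^n(y)\subseteq\cD_j\}.
\]
For any $y\in\cX$, the function $\nu$ takes at most $m$ values on $U_\frakp^n(y)\subseteq\cX$, so it misses one of the $m+1$ disjoint intervals $(r_j,r_{j+1})$. Hence the $\cX_j$ cover $\cX$. Finally, the contraction estimate gives
\[
\|T^nh_j-\phi\|\leq\rho^n\|h_j-\phi\|\leq\rho^n\max\Bigl(\sup_{\cX(2\epsilon)}|f|,\ \|\phi\|\Bigr).
\]
The right side is independent of $j$ and tends to $0$ as $n\to\infty$. So $\phi$ is analytic by Lemma~\ref{lem:glue}.
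\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}
Put $\cV(r)=\bigcap_{\frakp\mid p}\cV_\frakp(r)$. These are cofinal among the strict neighborhoods that define overconvergent forms. Choose a rational $\epsilon$ with $0<2\epsilon\leq\theta$ such that $f$ is defined, and satisfies its eigenvalue equations, on $\cV(2\epsilon)$.

We first check the assumption $\kappa\geq0$ at each $\frakp\in P$. We may suppose that $f\neq0$ as an overconvergent form. Then $\sup_{\cV(r)}|f|$ is finite and nonzero for every rational $r\in(0,2\epsilon]$. For $y\in\cV(r)$ and $y'\in U_\frakp(y)$, we have $y'\in\cV(r)$ and $\sum c_\tau=\nu_\frakp(y')\leq r$. Taking suprema in \eqref{eq:basic} therefore gives $-\val_p(a_\frakp)\leq f_\frakp+r\max_\tau|k_\tau|_\infty$. Letting $r\to0$ and using \eqref{eq:slope}, we find $\kappa>\val_p(a_\frakp)+f_\frakp\geq0$.

Now we apply Proposition~\ref{prop:ext} once for each prime in $P$. For $S\subseteq P$, let
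\[
\cX_S=\bigcap_{\frakp\in S}\cW_\frakp\ \cap\bigcap_{\frakp\mid p,\ \frakp\notin S}\cV_\frakp(2\epsilon).
\]
We claim that there is an analytic section $\phi_S$ on $\cX_S$ which equals $f$ on $\cV(\epsilon)$ and satisfies $U_\frakq\phi_S=a_\frakq\phi_S$ for all $\frakq\in P$. For $S=\varnothing$, take $f$.

Given $\phi_S$ and $\frakp\in P\setminus S$, put $\cX=\cX_{S\cup\{\frakp\}}$. By \eqref{eq:W} we have $\cV_\frakp(2\epsilon)\subseteq\cW_\frakp$, so $\cX(2\epsilon)=\cX_S$. Proposition~\ref{prop:ext}, applied to $\phi_S$, gives an analytic $\phi$ on $\cX$ with $U_\frakp\phi=a_\frakp\phi$ and $\phi=\phi_S$ on $\cX(\epsilon)\supseteq\cV(\epsilon)$. Let $\frakq\in P$ be different from $\frakp$. Since $\cX$ and $\cX(\epsilon)$ are $U_\frakq$-stable, $\psi=a_\frakq^{-1}U_\frakq\phi$ also lies in $E$. Since $U_\frakp$ and $U_\frakq$ commute, $U_\frakp\psi=a_\frakp\psi$. Uniqueness gives $\psi=\phi$, so we may take $\phi_{S\cup\{\frakp\}}=\phi$. This proves the claim.

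By \eqref{eq:W}, the domain $\cX_P$ of $\phi_P$ contains the strict neighborhood $\{\deg_\tau\geq1-2\epsilon/g\text{ for all }\tau\notin I\}$. Hence $f$ is $I$-classical. \qed

\begin{remark}\label{rem:units}
If the generators in Section~\ref{sec:var} are not chosen multiplicatively, then $U_\frakp$ and $U_\frakq$ commute only up to units. The equality $\psi=\phi$ above still holds. Let $e$ be the narrow class number and let $n$ be large. On each $Y_\frakc$, the operators $U_\frakp^{2e\cdot n!}U_\frakq$ and $U_\frakq U_\frakp^{2e\cdot n!}$ are sums over the same isogenies, and the polarizations on the targets differ by $u^{2\cdot n!}$, for a unit $u$ independent of $n$. As $u^{n!}\equiv1\bmod N$, multiplication by $u^{n!}$ identifies the targets. So the two operators differ by the scalar $\prod_\tau\tau(u)^{\pm k_\tau n!}$, which tends to $1$. It follows that $T^{2e\cdot n!}\psi\to\psi$. Since $T$ contracts $E$, this limit is also $\phi$.
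\end{remark}

\end{document}
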